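\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\def\cD{\mathcal{D}}
\def\cA{\mathcal{A}}
\def\FL#1{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Reconstructing matchings and path factors from $k$-decks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-2pc}

\begin{abstract}
The induced $k$-vertex subgraphs of a graph, unlabeled and counted with
multiplicity, form its {\it $k$-deck}.  We prove for $n\ge4$ that the least $k$
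such that the $k$-deck determines the matching number of every $n$-vertex graph
is $\FL{n/2}+1$, and that the same value holds for the matching polynomial.
More generally, when $F$ is a connected graph with $h$ vertices and $h$ divides
$n$, the number of $F$-factors is determined by the $k$-deck whenever
$k>(1-1/h)n$.  For each $h$ this is sharp up to an additive constant:
cards with $(1-1/h)n-O_h(1)$ vertices are needed even to decide whether the
vertices can be partitioned into $h$-vertex paths.
\end{abstract}

\baselineskip16pt

\section{Introduction}

The Reconstruction Conjecture of Kelly~\cite{Kelly} and Ulam~\cite{Ulam} asserts
that a graph with at least three vertices can be recovered, up to isomorphism,
from its vertex-deleted subgraphs.  All graphs here are finite and simple.
Given a graph $G$ with $n$ vertices and an integer $k$ with $1\le k\le n$, we
write $\cD_k(G)$ for the multiset of isomorphism types of the $\binom nk$
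subgraphs induced by $k$ vertices.  This multiset is the {\it $k$-deck} of $G$,
and its members are {\it cards}.  Kelly suggested that for large graphs several
vertices may be deleted at a time.

\begin{conjecture}[Kelly~\cite{Kelly}]\label{kelly}
For fixed $\ell$ and sufficiently large $n$, any two $n$-vertex graphs with the
same $(n-\ell)$-deck are isomorphic.
\end{conjecture}

The conjecture is open for every positive $\ell$.  N\'ydl~\cite{Nydl} showed
that it fails when $\ell$ is any fixed positive fraction of $n$.  Much of the
work on it therefore concerns individual parameters; see the survey by
Kostochka and West~\cite{KW}.

The basic tool is a counting argument.  An {\it embedding} of $F$ in $G$ is an
injection from $V(F)$ to $V(G)$ that takes edges to edges, and $\emb(F,G)$
denotes the number of embeddings.  The number of subgraphs of $G$ isomorphic to
$F$ is $\emb(F,G)/\emb(F,F)$.  When $F$ has $p$ vertices with $p\le k$, the
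image of each embedding lies in $\binom{n-p}{k-p}$ cards.  The same count
applies to induced subgraphs, which gives the following.

\begin{observation}[Kelly's Lemma~\cite{Kelly}]\label{count}
For $n$-vertex graphs, $\cD_k(G)$ determines $\emb(F,G)$ whenever
$|V(F)|\le k$.  It also determines $\cD_p(G)$ for $p\le k$.
\end{observation}

Hence each parameter has a threshold size of cards.

\begin{definition}
The {\it threshold} of a graph parameter or property is the least $k$, as a
function of $n$, such that any two $n$-vertex graphs with the same $k$-deck
agree on it.  The parameter is {\it $\ell$-reconstructible} for $n$-vertex
graphs if its threshold is at most $n-\ell$.
\end{definition}

Manvel~\cite{Manvel} showed that several basic properties, including
connectedness and bipartiteness, are $2$-reconstructible when $n\ge6$.
Groenland, Johnston, Scott, and Tan~\cite{GJST} proved that the threshold is
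$O(\sqrt{n\log n})$ for the degree list and at most $\lceil 9n/10\rceil$ for
connectedness.  Spinoza and West~\cite{SW} proved that the threshold for
connectedness is at least $\FL{n/2}+1$.  Kostochka, Nahvi, West, and
Zirlin~\cite{KNWZ} showed that $\FL{n/2}+1$ is the threshold for being acyclic
when $n\ge6$.

Observation~\ref{count} says nothing about spanning subgraphs.  For $\ell=1$,
Tutte~\cite{Tutte} showed that many kinds of spanning subgraphs can nevertheless
be counted, and Kocay~\cite{Kocay} gave a short proof.  In particular, the
$(n-1)$-deck determines the number of copies of each disconnected spanning
subgraph.  This includes perfect matchings and more generally
{\it $F$-factors}, which are spanning subgraphs whose components are all
isomorphic to a given smaller connected graph $F$.  The usual proof uses the
counts of all subgraphs with at most $n-1$ vertices, which are not available
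when $\ell\ge2$.  We consider the resulting problem.

\begin{problem}\label{prob}
What is the threshold for the matching number?  More generally, how large must
the cards be to determine whether a graph has an $F$-factor, for all connected
$F$ with $h$ vertices?
\end{problem}

We answer the first question exactly and the second up to an additive constant
depending on $h$.  The upper bounds come from replacing the number of vertices
in Observation~\ref{count} with the {\it rank} $r(F)$, defined to be the number
of vertices of $F$ minus the number of components.

\begin{theorem}\label{rank}
For $n$-vertex graphs $G$ and $G'$ and $1\le k\le n$, the following are
equivalent.

{\rm (a)} $\cD_k(G)=\cD_k(G')$.

{\rm (b)} $\emb(F,G)=\emb(F,G')$ for every connected graph $F$ with at most $k$
vertices.

{\rm (c)} $\emb(F,G)=\emb(F,G')$ for every graph $F$ with $r(F)<k$.
\end{theorem}

The proof uses the classical expression of subgraph counts as polynomials in the
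counts of connected subgraphs, which goes back to Whitney~\cite{Whitney}
(see also~\cite{ELS,Kocay}).  The equivalence of (a) and (b) is a standard
consequence of that expression.  The point of (c) is that $F$ may have many more
than $k$ vertices.

The {\it matching polynomial} of a graph records its number of matchings of each
size.  We write $P_m$ for the path with $m$ vertices, $G+H$ for a disjoint
union, and $jF$ for the disjoint union of $j$ copies of $F$.

\begin{corollary}\label{match}
For $n\ge4$, the matching number and the matching polynomial both have threshold
$\FL{n/2}+1$.  That is, each is $\ell$-reconstructible if and only if
$n\ge2\ell+1$.
\end{corollary}

\begin{proof}
A matching with $j$ edges has rank $j$, and $j\le\FL{n/2}$.  By
Theorem~\ref{rank}, the $(\FL{n/2}+1)$-deck determines the matching polynomial
and hence the matching number.

For the lower bound, let $k=\FL{n/2}$.  Spinoza and West~\cite{SW} proved
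$\cD_k(2P_k)=\cD_k(P_{k-1}+P_{k+1})$.  This can also be seen from (b), since for
$j\le k$ both graphs contain $2(k+1-j)$ copies of $P_j$.  Exactly one of the two
graphs has a perfect matching.  When $n$ is odd, add an isolated vertex to each,
which preserves (b).
\end{proof}

The upper bound in Corollary~\ref{match} can also be derived from the
theorem of Godsil~\cite{Godsil} that the power sums of the roots of the matching
polynomial count closed tree-like walks.  Theorem~\ref{rank} has the advantage
of applying to all factors.  Our main result is that the bound it gives is
essentially sharp for every size of component.  When $|V(F)|$ divides $n$, let
$\theta_n(F)$ denote the threshold for the property of having an $F$-factor.

\begin{theorem}\label{main}
Let $h\ge2$, and let $n$ be a multiple of $h$.  For every connected $h$-vertex
graph $F$, the number of $F$-factors in an $n$-vertex graph is determined by its
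$(n-n/h+1)$-deck.  Furthermore,
$$
\left(1-\frac1h\right)n-2h^2h!\;<\;\theta_n(P_h)\;\le\;
\left(1-\frac1h\right)n+1 .
$$
\end{theorem}

Thus the number of $F$-factors is $\ell$-reconstructible when $n\ge h(\ell+1)$,
and the coefficient $h$ cannot be reduced.  In particular, each of
$\frac12,\frac23,\frac34,\ldots$ occurs as the limiting ratio of threshold to
order for a natural property.

Theorem~\ref{rank} also gives partial information about coloring.

\begin{corollary}\label{color}
For $\ell<q\le n$, whether an $n$-vertex graph is $q$-colorable is
$\ell$-reconstructible.
\end{corollary}

\begin{proof}
The chromatic polynomial of $G$ equals
$\sum_{A\subseteq E(G)}(-1)^{|A|}x^{c(A)}$, where $c(A)$ is the number of
components of the spanning subgraph with edge set $A$.  That subgraph has rank
$n-c(A)$.  By Theorem~\ref{rank}, the chromatic polynomials of two graphs with
the same $(n-\ell)$-deck therefore differ by a polynomial of degree at most
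$\ell$.  The chromatic polynomial also equals $\sum_r a_r\,x(x-1)\cdots(x-r+1)$,
where $a_r$ counts the partitions of $V(G)$ into $r$ nonempty independent sets.
Hence the deck determines $a_q$ when $q>\ell$.  Finally, $G$ is $q$-colorable if
and only if $a_q>0$.
\end{proof}

Our method does not reach spanning subgraphs with at most $\ell$ components, so
it does not settle colorability with at most $\ell$ colors.  Also, the lower
bound in Theorem~\ref{main} is proved only for paths.

\begin{question}
For fixed $\ell$ and large $n$, are the chromatic number and the existence of a
spanning cycle $\ell$-reconstructible?  What is the asymptotic value of
$\theta_n(K_3)$?
\end{question}

We prove Theorem~\ref{rank} in Section~2.  In Section~3 we construct pairs of
graphs that have the same $k$-deck for $k$ close to $(1-1/h)n$.  In Section~4 we
show that exactly one graph in each pair has a $P_h$-factor, and we complete the
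proof of Theorem~\ref{main}.

\section{Counting Subgraphs with Small Rank}

Multiplying the numbers of embeddings of two graphs counts both the disjoint and
the overlapping placements.  The overlapping placements may have more than $k$
vertices, but overlapping never increases the rank.

\begin{definition}
Let $F_1$ and $F_2$ be vertex-disjoint graphs.  An {\it overlap} is a subset
$\mu$ of $V(F_1)\times V(F_2)$ in which no vertex appears in two pairs.  Let
$F_\mu$ be the graph obtained from $F_1+F_2$ by identifying the two vertices in
each pair of $\mu$ and merging any parallel edges.  In particular,
$F_\varnothing=F_1+F_2$.
\end{definition}

\begin{lemma}\label{overlap}
For all graphs $F_1$, $F_2$, and $G$,
\begin{equation}\label{prod}
\emb(F_1+F_2,G)=\emb(F_1,G)\emb(F_2,G)-\sum_{\mu\ne\varnothing}\emb(F_\mu,G).
\end{equation}
For each nonempty overlap $\mu$, the graph $F_\mu$ has fewer components than
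$F_1+F_2$, and $r(F_\mu)\le r(F_1+F_2)$.
\end{lemma}

\begin{proof}
Embeddings $f_1$ and $f_2$ of $F_1$ and $F_2$ in $G$ determine the overlap
$\{(x,y)\colon f_1(x)=f_2(y)\}$.  The pairs $(f_1,f_2)$ with a given overlap
$\mu$ correspond bijectively to the embeddings of $F_\mu$ in $G$.  Summing over
$\mu$ yields~\eqref{prod}.

A nonempty overlap joins a component of $F_1$ to a component of $F_2$, so it
reduces the number of components.  To bound the rank, choose a spanning tree in
each component of $F_1+F_2$.  Together these trees have $r(F_1+F_2)$ edges.
Their images in $F_\mu$ connect each component of $F_\mu$, which requires at
least $r(F_\mu)$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank}]
By Observation~\ref{count}, (a) implies (b).

Assuming (b), we prove (c) by induction on the number of components of $F$.  If
$F$ is connected and $r(F)<k$, then $F$ has at most $k$ vertices, and (b)
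applies.  Otherwise, write $F=F_1+F_2$ with $V(F_1)$ and $V(F_2)$ nonempty.
Since $r(F)=r(F_1)+r(F_2)$, Lemma~\ref{overlap} shows that each graph whose
embeddings are counted on the right side of~\eqref{prod} has rank less than $k$
and has fewer components than $F$.  By the induction hypothesis, the right side
has the same value for $G$ and $G'$.

Finally, assume (c), and let $F$ have $k$ vertices.  By inclusion-exclusion, the
number of embeddings of $F$ as an induced subgraph of $G$ is
$$
\sum_{F'}(-1)^{|E(F')|-|E(F)|}\emb(F',G),
$$
where $F'$ ranges over the graphs with vertex set $V(F)$ that contain $F$.  Each
such graph has rank less than $k$, so the sum has the same value for $G'$.
Hence (a) holds.
\end{proof}

\section{Common $k$-Decks for Graphs with Long Legs}

We attach $h$ long paths of slightly different lengths to a bounded graph that
is symmetric under even permutations of the paths.  A small connected subgraph
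cannot reach the ends of $h-1$ of the paths, so it cannot detect the sign of the
permutation in which the lengths are arranged.

Hiding a sign in this way is not new.  The plan follows the examples of
N\'ydl~\cite{Nydl}, and Ivanov~\cite{Ivanov} uses a selector admitting only even
permutations to construct graphs with many common cards.  What we need in
addition is that the sign decides whether there is a $P_h$-factor.

For the rest of the paper, fix $h\ge3$ unless stated otherwise.  Let
$I=\{0,\ldots,h-1\}$, and let $\cA$ be the set of even permutations of $I$.
Let $\lambda_0,\ldots,\lambda_{h-1}$ be integers greater than $h$ such that
$\lambda_j\equiv j\pmod h$, and let $\lambda=\min_j\lambda_j$.

\begin{definition}\label{Gpi}
For a permutation $\pi$ of $I$, the graph $G_\pi$ is formed from the following
disjoint pieces.

(1) For $i\in I$, {\it leg $i$} is a path with vertices
$u_{i,1},\ldots,u_{i,\lambda_{\pi(i)}}$ in order.

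(2) There is a single vertex $z$.  For uniformity of notation we let $u_{i,0}=z$
for every $i\in I$, but $z$ lies on no leg and has no neighbor on a leg.

(3) For $\sigma\in\cA$, the {\it selector} $S_\sigma$ is a path with vertices
$c_{\sigma,0},\ldots,c_{\sigma,h-1}$ in order.

(4) A {\it hook} is a path with $h-1$ vertices, with one endpoint designated as
its {\it head}.  There is one hook for each pair $(\sigma,j)\in\cA\times I$, and
there are $\binom{h-1}2$ further hooks, called {\it spare}.

\noindent
The only other edges are the following.  The head of hook $(\sigma,j)$ is
adjacent to $c_{\sigma,j}$ and to $u_{\sigma^{-1}(j),j}$.  The head of each spare
hook is adjacent to all $u_{i,s}$ with $i\in I$ and $1\le s\le h-1$.
\end{definition}

Note that $u_{i,s}$ has no neighbor outside its leg when $s\ge h$.

\begin{lemma}\label{iso}
If $\pi$ and $\pi'$ have the same sign, then $G_\pi\cong G_{\pi'}$.
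\end{lemma}

\begin{proof}
Write $\pi'=\pi\tau^{-1}$ with $\tau\in\cA$.  Leg $i$ of $G_\pi$ and leg
$\tau(i)$ of $G_{\pi'}$ both have $\lambda_{\pi(i)}$ vertices, so we may map
$u_{i,s}$ to $u_{\tau(i),s}$.  Also map $c_{\sigma,j}$ to
$c_{\sigma\tau^{-1},j}$, map hook $(\sigma,j)$ to hook $(\sigma\tau^{-1},j)$, and
fix $z$ and the spare hooks.  Since
$(\sigma\tau^{-1})^{-1}(j)=\tau(\sigma^{-1}(j))$, this map is an isomorphism.
\end{proof}

\begin{theorem}\label{decks}
If $1\le k\le(h-1)(\lambda-h)$, then all the graphs $G_\pi$ have the same
$k$-deck.
\end{theorem}

\begin{proof}
Let $F$ be a connected graph with at most $k$ vertices.  By Lemma~\ref{iso},
$\emb(F,G_\pi)$ depends only on the sign of $\pi$.  By Theorem~\ref{rank}, it
therefore suffices to prove
\begin{equation}\label{alt}
\sum_\pi\sgn(\pi)\emb(F,G_\pi)=0 .
\end{equation}

The number of embeddings whose image lies in a single leg is
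$\sum_{j\in I}\emb(F,P_{\lambda_j})$.  This does not depend on $\pi$, so these
embeddings contribute $0$ to~\eqref{alt}.

To compare the other embeddings, let $G^*$ be formed as in Definition~\ref{Gpi},
but with $\max_j\lambda_j$ vertices in every leg.  Each $G_\pi$ is an induced
subgraph of $G^*$.  Fix an embedding of $F$ in $G^*$ whose image $X$ does not lie
in a single leg.  It is an embedding in $G_\pi$ if and only if
$X\subseteq V(G_\pi)$.

Call leg $i$ {\it deep} if $u_{i,s}\in X$ for some $s>\lambda$.  Since $X$
induces a connected subgraph and contains a vertex outside leg $i$, in this case
$X$ contains all of $u_{i,h},\ldots,u_{i,\lambda+1}$.  Thus every deep leg
contains more than $\lambda-h$ vertices of $X$.  Since $|X|\le(h-1)(\lambda-h)$,
at most $h-2$ legs are deep.

Choose two legs $i$ and $i'$ that are not deep, and let $\tau$ be the
transposition exchanging $i$ and $i'$.  The vertices of $X$ on these two legs
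belong to every $G_\pi$, and the other legs are the same in $G_\pi$ and
$G_{\pi\tau}$.  Hence $X\subseteq V(G_\pi)$ if and only if
$X\subseteq V(G_{\pi\tau})$.  Since $\pi$ and $\pi\tau$ have opposite signs, the
contributions of this embedding to~\eqref{alt} cancel in pairs.
\end{proof}

\section{$\theta_n(F)$ for Paths}

We call the components of a $P_h$-factor its {\it tiles}.  Along a leg the tiles
are forced, so they carry the length of the leg modulo $h$ to its first few
vertices.  There the selectors test the resulting permutation.

\begin{lemma}\label{factor}
The graph $G_\pi$ has a $P_h$-factor if and only if $\pi$ is even.
\end{lemma}

\begin{proof}
{\it Necessity.}
Consider a $P_h$-factor of $G_\pi$.  In each hook, the endpoint other than the
head has degree $1$ in $G_\pi$, and the internal vertices have degree $2$.  Hence
the tile containing that endpoint consists of the whole hook and exactly one
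further neighbor of the head.  We say that the hook {\it catches} this neighbor.
Distinct hooks are not adjacent, so no caught vertex lies in a hook.  Deleting
all the hooks leaves a graph whose components are the legs, the selectors, and
$z$.  Thus every tile not containing a hook lies in one leg or one selector.

On leg $i$, no vertex $u_{i,s}$ with $s\ge h$ can be caught.  Therefore the tile
containing the last vertex of the leg consists of the last $h$ vertices.  The
same argument applies to the rest of the leg as long as at least $h$ vertices
remain.  Since $\lambda_{\pi(i)}\equiv\pi(i)\pmod h$, exactly $\pi(i)$ vertices
remain at the end.  We conclude that
\begin{equation}\label{caught}
\mbox{if $u_{i,s}$ is caught, then $s\le\pi(i)$.}
\end{equation}
This holds trivially also for $s=0$.

The vertex $z$ must be caught, and only a hook of the form $(\sigma,0)$ can catch
it.  Fix this $\sigma\in\cA$.  No other hook is adjacent to $c_{\sigma,0}$, so
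$c_{\sigma,0}$ is not caught, and its tile lies in $S_\sigma$.  Since $S_\sigma$
has exactly $h$ vertices, $S_\sigma$ is itself a tile.  Now for each $j\in I$,
hook $(\sigma,j)$ cannot catch $c_{\sigma,j}$ and hence catches
$u_{\sigma^{-1}(j),j}$.  By~\eqref{caught}, we have $\sigma(i)\le\pi(i)$ for all
$i\in I$.  Since $\sum_i\sigma(i)=\sum_i\pi(i)$, equality holds throughout.  Thus
$\pi=\sigma$, and $\pi$ is even.

\medskip
{\it Sufficiency.}
Let $\pi$ be even, and use $S_\pi$ as a tile.  For $j\in I$, let hook $(\pi,j)$
catch $u_{\pi^{-1}(j),j}$; this covers $z$ and each vertex $u_{i,\pi(i)}$.  For
$\sigma\in\cA-\{\pi\}$ and $j\in I$, let hook $(\sigma,j)$ catch $c_{\sigma,j}$.
On leg $i$, the vertices $u_{i,s}$ with $s>\pi(i)$ form a path whose number of
vertices is a multiple of $h$, and we split it into tiles.

There remain the spare hooks and the vertices $u_{i,s}$ with $1\le s<\pi(i)$.
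The number of these vertices is $\sum_{j=1}^{h-1}(j-1)$, which equals
$\binom{h-1}2$.  Let each spare hook catch one of them.
\end{proof}

It remains to choose the lengths of the legs.

\begin{proof}[Proof of Theorem~\ref{main}]
{\it Upper bound.}
The $F$-factors of an $n$-vertex graph are its subgraphs isomorphic to
$\frac nhF$, which has rank $n-n/h$.  By Theorem~\ref{rank}, their number is
determined by the $(n-n/h+1)$-deck.

\medskip
{\it Lower bound.}
Since every threshold is positive, we may assume $n>2h^2h!$.  For $h=2$, the two
graphs in the proof of Corollary~\ref{match} yield $\theta_n(P_2)>n/2$.  Hence we
may assume $h\ge3$.

Each of the $h\cdot h!/2$ pairs $(\sigma,j)$ accounts for one selector vertex and
$h-1$ hook vertices.  If $\lambda_j=hm_j+j$ for $j\in I$, then $G_\pi$ therefore
has $B+h\sum_jm_j$ vertices, where
$$
B=1+\frac{h^2h!}2+(h-1)\binom{h-1}2+\binom h2 .
$$
Modulo $h$, we have $B\equiv1-\binom{h-1}2+\binom h2=h$, so $h$ divides $B$.
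Since $h\ge3$ yields $h!\ge2h$ and $h!\ge6$,
$$
B+2h^2\le\frac{h^2h!}2+\frac{h^3}2+3h^2\le2h^2h!<n .
$$

Write the integer $(n-B)/h$ as $m_0+\cdots+m_{h-1}$, with the summands as equal
as possible.  Now each $G_\pi$ has exactly $n$ vertices, and each $m_j$ exceeds
$(n-B)/h^2-1$.  Hence
$$
\lambda-h>\frac{n-B}h-2h>0,
$$
so the lengths satisfy the requirements of Section~3.

Let $k=(h-1)(\lambda-h)$.  By Theorem~\ref{decks} and Lemma~\ref{factor}, an even
and an odd permutation yield $n$-vertex graphs with the same $k$-deck, exactly
one of which has a $P_h$-factor.  By Observation~\ref{count}, their smaller decks
also agree.  Thus
$$
\theta_n(P_h)>k>\left(1-\frac1h\right)n-B-2h^2
\ge\left(1-\frac1h\right)n-2h^2h!,
$$
as claimed.
\end{proof}

\end{document}
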